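\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sym}{\mathbb{M}^{2\times 2}_{\rm sym}}
\newcommand{\ol}{\overline}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\title{A short proof of partial regularity and higher integrability for Griffith minimizers with a connected crack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Labourie and Lemenant: if a planar Griffith minimizer has a connected crack, then its strain is locally integrable to a power greater than two, and the crack is a $C^{1,\alpha}$ curve outside a set of dimension less than one. The proof rests on the Airy function and Gehring's lemma. It uses no earlier regularity result for free discontinuity problems.
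\end{abstract}

\tableofcontents

\section{Introduction}

The Griffith energy of a cracked planar body is
$$\mathcal G(u,K):=\int_{\Omega\setminus K}\A e(u):e(u)\,dx+\HH^1(K).$$
Here $\Omega\subset\R^2$ is bounded and open, $K$ is the crack, $u$ is the displacement and $e(u)=(Du+Du^T)/2$ is the strain. The material obeys Hooke's law $\A\xi=\lambda({\rm tr}\,\xi)I+2\mu\xi$, with $\mu>0$ and $\lambda+\mu>0$.

The boundary condition is imposed through a bounded open set $\Omega'\supset\ol\Omega$ and a map $\psi\in W^{1,\infty}(\Omega';\R^2)$. A pair $(u,K)$ is \emph{admissible} if $K$ is a closed subset of $\ol\Omega$, $u\in W^{1,2}_{\rm loc}(\Omega'\setminus K;\R^2)$ and $e(u)\in L^2(\Omega'\setminus K)$. A \emph{minimizer} is a pair of least energy among the admissible pairs with $u=\psi$ a.e.\ in $\Omega'\setminus\ol\Omega$.

Babadjian, Iurlano and Lemenant \cite{BIL} showed that isolated components of the crack are $C^{1,\alpha}$ almost everywhere. For connected cracks, Labourie and Lemenant \cite{LL} then obtained the dimension bound and the higher integrability stated below. Friedrich, Labourie and Stinson \cite{FLS1,FLS2} removed the connectedness assumption with the help of a piecewise Korn inequality. Recently, Labourie, Lemenant and Nahon \cite{LLN} proved that a connected crack has only isolated singularities, by means of a new monotonicity formula and a classification of blow-up limits.

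We do not recover these extensions. Our purpose is to give a direct proof of the main theorem of \cite{LL}, in the following slightly more precise form.

\begin{theorem}\label{main}
There exist a universal exponent $p\in(1,2)$ and a constant $C\geq1$ (depending on $\A$) such that every minimizer $(u,K)$ with $K$ connected has the following properties.
\begin{enumerate}
\item Outside a relatively closed set $\Sigma\subset K\cap\Omega$ with $\dim_\HH(\Sigma)\leq 2-p<1$, the set $K\cap\Omega$ is locally a $C^{1,1/4}$ curve.
\item For every ball $B(x,r)\subset\Omega$,
$$\int_{B(x,r/2)}|e(u)|^{2p}\,dx\leq Cr^{2-p}.$$
\end{enumerate}
\end{theorem}

In \cite{LL} and \cite{FLS2}, both assertions come from the porosity of the singular set. That route requires the density lower bound, uniform rectifiability, Carleson measure estimates and a previously established $\varepsilon$-regularity theorem. For (2) it also requires Schauder estimates for the Lam\'e system and the covering argument of \cite{DPF}. None of these is used here.

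We prove (2) first, knowing nothing about the regularity of $K$. The stress has an Airy function, which is biharmonic off the crack and agrees to first order with an affine function along each connected piece of it. The Caccioppoli and Poincar\'e inequalities then give a reverse H\"older inequality. The only obstacle is that different pieces of $K$ in a ball may be very close to each other. We join them by short segments, and minimality says that the stress hardly changes (Section~\ref{s:int}). For (1), a cut-off and the Hahn--Banach theorem show that $K$ minimizes length among connected sets, up to the local elastic energy (Section~\ref{s:length}). This replaces the extension lemmas and wall sets of \cite{BIL,LL}. Comparison with a chord then gives a regularity criterion (Section~\ref{s:reg}), and comparison with a cone shows that it rarely fails (Section~\ref{s:dim}).

The joining argument and the Hahn--Banach construction are the two steps for which we know no earlier source. The other ideas are borrowed. The Airy function was used for cracks in \cite{Ch,BCL,BIL,LLN}. In particular, the energy decay by compactness (Lemma~\ref{l:decay}) follows \cite{BIL}, while \cite{LLN} contains a version of Lemma~\ref{l:poincare} and another $\varepsilon$-regularity theorem based on the Airy function. Duality is also used in the related compliance problem \cite{CLLS}. Gehring's lemma near a thick Dirichlet boundary is a classical device (see \cite{KK}), and De Lellis and Focardi \cite{DLF} applied that lemma to Mumford--Shah minimizers. Deducing a dimension bound from higher integrability is an idea of Ambrosio, Fusco and Hutchinson \cite{AFH}. Chords and cones are the standard competitors of the scalar theory \cite{Bo,Da}.

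\section{Preliminaries}

\subsection*{Notation}

Throughout, $(u,K)$ is a minimizer with $K$ connected, and $\sigma:=\A e(u)$ is its stress. Comparison with $(\psi,\emptyset)$ shows that the energy is finite, so $K$ is Lebesgue negligible. The letter $C$ denotes constants which depend at most on $\A$. Balls $B(x,r)$ are open, $B_r:=B(0,r)$, and $\Sym$ is the space of symmetric $2\times2$ matrices. For a scalar function $\varphi$ we set
$$S\varphi:=\begin{pmatrix}\partial_{22}\varphi&-\partial_{12}\varphi\\-\partial_{12}\varphi&\partial_{11}\varphi\end{pmatrix}.$$
Thus $|S\varphi|=|D^2\varphi|$ and $\dv S\varphi=0$. Conversely, by the Poincar\'e lemma applied twice, every smooth divergence-free field $\R^2\to\Sym$ equals $S\varphi$ for some $\varphi\in C^\infty(\R^2)$.

\subsection*{Sets of finite length}

A Borel set $E$ of finite length satisfies Eilenberg's inequality \cite[2.10.25--26]{Fe}
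\begin{equation}\label{eilenberg}
\int_0^\infty\#\big(E\cap\partial B(x,t)\big)\,dt\leq\HH^1(E).
\end{equation}
A compact connected set $M$ of finite length is arcwise connected \cite[Lemma 3.12]{Fa}. Hence any $a,b,z\in M$ can be joined to a common point by three non-overlapping, possibly degenerate, arcs of $M$. This gives
\begin{equation}\label{triangle}
|a-z|+|z-b|+|a-b|\leq2\HH^1(M).
\end{equation}
Finally, if $B$ is a ball and $K\not\subset\ol B$, then every component of $K\cap\ol B$ meets $\partial B$. This is the boundary bumping theorem \cite[Chapter V]{Na}.

\subsection*{The upper bound}

Let $B=B(x,r)$ with $\ol B\subset\Omega$. Replacing $K\cap\ol B$ by $\partial B$, and $u$ by $0$ in $B$, we find
\begin{equation}\label{upper}
\int_B\A e(u):e(u)\,dx+\HH^1(K\cap\ol B)\leq2\pi r.
\end{equation}
It follows that
\begin{equation}\label{pieces}
\text{at most $25$ components of $K\cap\ol B(x,r)$ meet $\ol B(x,3r/4)$.}
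\end{equation}
This is clear if $K\subset\ol B$. Otherwise each such component reaches $\partial B$, so its length is at least $r/4$, and $8\pi<26$.

\subsection*{Three classical results}

The first is Donati's theorem, in the form due to Moreau \cite{Mo}. For convenience, a proof is recalled in Appendix~\ref{s:app}.

\begin{theorem}\label{t:donati}
Let $O\subset\R^2$ be open and let $\xi\in L^2_{\rm loc}(O;\Sym)$. If $\int\xi:\tau\,dx=0$ for every divergence-free $\tau\in C_c^\infty(O;\Sym)$, then $\xi=e(v)$ for some $v\in W^{1,2}_{\rm loc}(O;\R^2)$.
\end{theorem}

The second is Gehring's lemma \cite[Chapter V]{Gi}. The factor $4$ below reduces to the usual factor $2$ by covering a ball with smaller ones.

\begin{theorem}\label{t:gehring}
Let $g\in L^2(B(y,2R))$ be nonnegative and assume that
$$\Big(\fint_{B(z,\rho)}g^2\Big)^{1/2}\leq C_0\fint_{B(z,4\rho)}g\qquad\text{whenever } B(z,4\rho)\subset B(y,2R).$$
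Then $\big(\fint_{B(y,R)}g^q\big)^{1/q}\leq C_0'\big(\fint_{B(y,2R)}g^2\big)^{1/2}$, where $q\in(2,3]$ and $C_0'$ depend only on $C_0$.
\end{theorem}

The third is regularity for the Dirichlet problem at a straight boundary \cite[Section 9]{Ag}.

\begin{theorem}\label{t:half}
Let $B^+=B_{1/2}\cap\{x_2>0\}$. Let $w\in W^{2,2}(B^+)$ be biharmonic, and assume that $w$ and $\nabla w$ have zero trace on $\{x_2=0\}$. Then $|D^2w|\leq C\|w\|_{W^{2,2}(B^+)}$ in $B^+\cap B_{1/4}$, with $C$ universal.
\end{theorem}

\section{The Airy function}

In this section $B$ is a ball with $\ol B\subset\Omega$, and $L\subset\ol B$ is a compact set of finite length. We work with the test functions
$$\T(L):=\{\varphi\in C^\infty(\R^2):\ D^2\varphi=0\text{ in a neighborhood of }L\}.$$
All our remaining competitors come from the next lemma.

\begin{lemma}\label{l:strain}
Let $\xi\in L^2_{\rm loc}(\R^2\setminus L;\Sym)$ vanish outside $\ol B$ and satisfy $\int\xi:S\varphi\,dx=0$ for all $\varphi\in\T(L)$. Then $\xi=e(v)$ for some $v\in W^{1,2}_{\rm loc}(\R^2\setminus L;\R^2)$ which vanishes outside $\ol B$.
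\end{lemma}

\begin{proof}
Every divergence-free $\tau\in C_c^\infty(\R^2\setminus L;\Sym)$ equals $S\varphi$ with $\varphi\in\T(L)$, so Theorem~\ref{t:donati} gives $\xi=e(v)$. On the connected set $\R^2\setminus\ol B$ the map $v$ is a rigid motion, which we subtract.
\end{proof}

\begin{definition}
A ball $D=B(y,\rho)$ is \emph{adapted} to $L$ if either $L\cap\ol D=\emptyset$, or $L\cap\ol D$ is contained in a connected set $\Gamma\subset L$ which meets $\partial B(y,t)$ for all $t\in(\rho/2,\rho)$.
\end{definition}

\begin{lemma}\label{l:poincare}
Let $D=B(y,\rho)$ be adapted to $L$. There is a linear map $\varphi\mapsto\varphi^0$ on $\T(L)$ such that $\varphi-\varphi^0$ is affine, $\varphi^0$ vanishes near $L\cap\ol D$, and $w=\varphi^0$ satisfies
\begin{equation}\label{poincare}
\rho^{-1}\|w\|_{L^2(D)}+\|\nabla w\|_{L^2(D)}\leq C\|D^2w\|_{L^1(D)},
\end{equation}
with $C$ universal.
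\end{lemma}

\begin{proof}
For \eqref{poincare}, it suffices that $\|g\|_{L^2(D)}\leq C\|\nabla g\|_{L^1(D)}$ for $g=\varphi^0,\partial_1\varphi^0,\partial_2\varphi^0$. If $L\cap\ol D=\emptyset$, we subtract the affine function which gives these three functions mean zero on $D$, and use the Sobolev--Poincar\'e inequality.

Otherwise, since $\Gamma$ is connected, $\varphi$ agrees with a single affine function near $\Gamma$, and we subtract this one. For $t\in(\rho/2,\rho)$, each $g$ vanishes somewhere on $\partial B(y,t)$, so $|g|\leq\int_{\partial B(y,t)}|\nabla g|\,d\HH^1$ on that circle. The mean $m$ of $g$ over $D\setminus B(y,\rho/2)$ therefore satisfies $\rho|m|\leq C\|\nabla g\|_{L^1(D)}$. We conclude with the Sobolev--Poincar\'e inequality $\|g-m\|_{L^2(D)}\leq C\|\nabla g\|_{L^1(D)}$.
\end{proof}

We now describe the stress obtained when the crack is enlarged to $L$. Note that $\sigma_L=\sigma$ below if $L=K\cap\ol B$.

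\begin{proposition}\label{p:airy}
Assume that $K\cap\ol B\subset L$. There exists $\sigma_L\in L^2(B;\Sym)$ with
\begin{equation}\label{close}
\int_B|\sigma-\sigma_L|^2\,dx\leq C\HH^1(L\setminus K)
\end{equation}
such that, in every ball $D=B(y,\rho)\subset B$ adapted to $L$, we have $\sigma_L=Sw$ for a function $w\in W^{2,2}(D)$ with the following properties. It is biharmonic in $D\setminus L$, it is a limit in $W^{2,2}(D)$ of smooth functions vanishing near $L\cap\ol D$, and it satisfies \eqref{poincare} and
\begin{equation}\label{caccioppoli}
\int_{B(y,t/2)}|D^2w|^2\,dx\leq C\int_{B(y,t)}\Big(\frac{|\nabla w|^2}{t^2}+\frac{w^2}{t^4}\Big)dx\qquad(0<t\leq\rho),
\end{equation}
both with universal constants.
\end{proposition}

\begin{proof}
We equip $L^2(B;\Sym)$ with the Hilbert norm $\|\tau\|_*^2=\int_B\A^{-1}\tau:\tau\,dx$. Let $\sigma_L$ be the orthogonal projection of $\sigma$ onto the closure of $\{S\varphi:\varphi\in\T(L)\}$. Lemma~\ref{l:strain} applies to $\xi=\A^{-1}(\sigma-\sigma_L)\mathbf 1_B$. It yields a competitor $(u-v,K\cup L)$ whose stress in $B$ is $\sigma_L$. By Pythagoras' theorem and minimality,
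$$\|\sigma-\sigma_L\|_*^2=\|\sigma\|_*^2-\|\sigma_L\|_*^2\leq\HH^1(L\setminus K),$$
which gives \eqref{close}.

Choose $\varphi_j\in\T(L)$ with $S\varphi_j\to\sigma_L$ in $L^2(B)$. By Lemma~\ref{l:poincare}, $(\varphi_j^0)$ is a Cauchy sequence in $W^{2,2}(D)$. Its limit $w$ satisfies \eqref{poincare} and $Sw=\sigma_L$. For $\chi\in C_c^\infty(D\setminus L)$, integration by parts gives
$$0=\int e(u-v):S\chi\,dx=\int\A^{-1}Sw:S\chi\,dx=\frac{\lambda+2\mu}{4\mu(\lambda+\mu)}\int D^2w:D^2\chi\,dx.$$
Here we used $\A^{-1}\tau=\frac{1}{2\mu}\tau-\frac{\lambda}{4\mu(\lambda+\mu)}({\rm tr}\,\tau)I$ and $\int\Delta w\,\Delta\chi=\int D^2w:D^2\chi$. So $w$ is biharmonic in $D\setminus L$.

Let $\eta\in C_c^\infty(B(y,t))$ be a standard cut-off function equal to $1$ on $B(y,t/2)$. Taking $\chi=\eta^4\varphi_j^0$ and letting $j\to\infty$, we get $\int D^2w:D^2(\eta^4w)\,dx=0$. Since
$$|D^2(\eta^4w)-\eta^4D^2w|\leq C\eta^2\big(t^{-1}|\nabla w|+t^{-2}|w|\big),$$
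the Cauchy--Schwarz inequality gives \eqref{caccioppoli}.
\end{proof}

\section{Higher integrability of the strain}\label{s:int}

\begin{proof}[Proof of Theorem~\ref{main} (2)]
By monotone convergence we may assume that $\ol B(x,r)\subset\Omega$. The rescaling $u\mapsto r^{-1/2}u(x+r\,\cdot)$ reduces us to the ball $B=B_1$, and we have to show that $\int_{B_{1/2}}|\sigma|^{2p}\,dx\leq C$.

\medskip
\noindent\emph{Step 1. Joining the nearby pieces.}
Let $s\in(0,1/4]$. Consider the components of $K\cap\ol B_1$ which meet $\ol B_{3/4}$; by \eqref{pieces} there are at most $25$. To each of them we attach a segment of length $s$ at a point of $\ol B_{3/4}$, and we take the union. As long as this set has two components at distance less than $s$, we join them by a shortest segment. Each such operation lowers the number of components, so there are at most $24$ of them.

We end with a compact set $M\subset\ol B_1$ whose components have diameter at least $s$ and mutual distances at least $s$. Put $L:=(K\cap\ol B_1)\cup M$, so that $L\cap\ol B_{3/4}\subset M$ and $\HH^1(L\setminus K)\leq49s$. By \eqref{close} and \eqref{upper}, the field $\sigma_s:=\sigma_L$ satisfies
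\begin{equation}\label{step1}
\int_{B_1}|\sigma-\sigma_s|^2\,dx\leq Cs,\qquad\int_{B_1}|\sigma_s|^2\,dx\leq C.
\end{equation}

\medskip
\noindent\emph{Step 2. A reverse H\"older inequality below the scale $s$.}
Let $B(z,4\rho)\subset B_{3/4}$ with $8\rho<s$. If $L$ misses $\ol B(z,2\rho)$, then $B(z,2\rho)$ is adapted to $L$. Otherwise some component $\Gamma$ of $M$ meets $\ol B(z,2\rho)$. As $8\rho<s$, the set $\Gamma$ leaves $\ol B(z,4\rho)$ and no other component meets this ball. Hence $B(z,4\rho)$ is adapted to $L$. In both cases \eqref{caccioppoli} and \eqref{poincare} give
$$\Big(\fint_{B(z,\rho)}|\sigma_s|^2\,dx\Big)^{1/2}\leq C_0\fint_{B(z,4\rho)}|\sigma_s|\,dx,$$
with $C_0$ universal.

We cover $B_{1/2}$ by balls $B(y_i,s/8)$, with $y_i\in B_{1/2}$, whose doubles have bounded overlap. Theorem~\ref{t:gehring} provides a universal $q\in(2,3]$ such that
\begin{equation}\label{step2}
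\int_{B_{1/2}}|\sigma_s|^q\,dx\leq Cs^{2-q}\sum_i\Big(\int_{B(y_i,s/4)}|\sigma_s|^2\,dx\Big)^{q/2}\leq Cs^{2-q}.
\end{equation}

\medskip
\noindent\emph{Step 3. Choice of $s$.}
Let $m\geq16$. Where $|\sigma|>m$, we have either $|\sigma-\sigma_s|\geq|\sigma|/2$ or $|\sigma_s|\geq|\sigma|/2$, and therefore $|\sigma|^2\leq4|\sigma-\sigma_s|^2+2^qm^{2-q}|\sigma_s|^q$. Using \eqref{step1} and \eqref{step2} with $s=m^{-1/2}$, we obtain
$$\int_{B_{1/2}\cap\{|\sigma|>m\}}|\sigma|^2\,dx\leq Cs+C(ms)^{2-q}\leq Cm^{-(q-2)/2}.$$
For $m<16$ the left-hand side is bounded by \eqref{upper}. With $p:=1+(q-2)/8$, Fubini's theorem now gives
\[\int_{B_{1/2}}|\sigma|^{2p}\,dx=(2p-2)\int_0^\infty m^{2p-3}\int_{B_{1/2}\cap\{|\sigma|>m\}}|\sigma|^2\,dx\,dm\leq C.\qedhere\]
\end{proof}

\section{Control of the length by the elastic energy}\label{s:length}

Assertion (1) is trivial if $K$ has at most one point, so we exclude this case. From now on we fix $x_0\in K\cap\Omega$ and a ball $B$ centered at $x_0$ with $\ol B\subset\Omega$ and $K\not\subset\ol B$. Let $K_0$ be the component of $x_0$ in $K\cap\ol B$; it meets $\partial B$. By \eqref{pieces}, there is a ball $U\subset B$ centered at $x_0$ such that $K\cap U\subset K_0$.

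We call a ball $B(y,r)$ \emph{small} if $y\in K$ and $\ol B(y,2r)\subset U$. For such a ball we set
$$\ell(y,r):=\HH^1(K\cap\ol B(y,r)),\qquad N(y,r):=\#(K\cap\partial B(y,r)),$$
$$\omega(y,r):=\frac1r\int_{B(y,2r)}|e(u)|^2\,dx.$$
Since $K_0$ joins $y$ to $\partial B$, a small ball is adapted to $K\cap\ol B$ and satisfies $\ell(y,r)\geq r$.

\begin{proposition}\label{p:length}
Let $B(y,r)$ be a small ball. Let $Z\subset\ol B(y,r)$ be a compact set of finite length which contains $K\cap\partial B(y,r)$. Assume that $K_0':=(K_0\setminus B(y,r))\cup Z$ is connected, which is always the case when $Z$ is connected. Then
$$\ell(y,r)\leq\HH^1(Z)+Cr\,\omega(y,r).$$
\end{proposition}

\begin{proof}
A relatively open and closed subset of $K_0'$ which misses $Z$ also misses $\ol B(y,r)$. It is then open and closed in $K_0$, hence empty. This proves the claim about connected $Z$.

Put $K':=(K\setminus B(y,r))\cup Z$, $L:=K'\cap\ol B$ and $D:=B(y,2r)$. The connected set $K_0'$ contains $L\cap\ol D$ and meets both $\partial B(y,r)$ and $\partial B$. So $D$ is adapted to $L$. Let $\eta\in C_c^\infty(D)$ be a standard cut-off function equal to $1$ on $B(y,3r/2)$. For $\varphi\in\T(L)$, Lemma~\ref{l:poincare} gives $\|S(\eta\varphi^0)\|_{L^2(D)}\leq C\|S\varphi\|_{L^2(D)}$. By the Hahn--Banach theorem, there is $f\in L^2(D;\Sym)$ such that $\|f\|_{L^2(D)}\leq C\|e(u)\|_{L^2(D)}$ and
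$$\int_Df:S\varphi\,dx=\int_De(u):S(\eta\varphi^0)\,dx\qquad\text{for all }\varphi\in\T(L).$$
We extend $f$ by zero, and we claim that $e(u)-f$ is the strain of a competitor with crack $K'$.

Take $\zeta\in C_c^\infty(B)$ equal to $1$ on $D$, and let $\xi:=e(\zeta u)-f$, where $e(\zeta u)$ is computed off $K$. This field is square integrable in $D$, and $K'=K$ outside $\ol B(y,r)$. Hence $\xi\in L^2_{\rm loc}(\R^2\setminus L)$. For $\varphi\in\T(L)$, the field $S(\varphi-\eta\varphi^0)$ is smooth and divergence-free. It vanishes near $L$ and near $\ol B(y,r)$, and therefore near $K\cap\ol B$. We may thus integrate by parts to find
$$\int\xi:S\varphi\,dx=\int e(\zeta u):S(\varphi-\eta\varphi^0)\,dx=0.$$
Let $v$ be given by Lemma~\ref{l:strain}, and set $u':=(1-\zeta)u+v$. Then $u'\in W^{1,2}_{\rm loc}(\Omega'\setminus K';\R^2)$, $u'=u$ outside $\ol B$, and $e(u')=e(u)-f$ a.e., as claimed. By minimality,
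\[\ell(y,r)-\HH^1(Z)\leq\int_D\big(\A f:f-2\A e(u):f\big)\,dx\leq C\int_D|e(u)|^2\,dx.\qedhere\]
\end{proof}

\section{A regularity criterion}\label{s:reg}

We show here that $K$ is smooth wherever $\omega(y,r)$ is small and $\ell(y,r)<5r/2$.

\begin{definition}
The set $K$ is \emph{$\delta$-flat} in $B(y,t)$ if $K\cap\ol B(y,t)$ is connected, lies within distance $\delta t$ of a line $P$ through $y$, and its orthogonal projection onto $P$ contains $P\cap\ol B(y,t/2)$.
\end{definition}

\begin{lemma}\label{l:chord}
There is $\varepsilon_0\in(0,1)$ (depending on $\A$) with the following property. Let $B(y,t)$ be a small ball with $N(y,t)\leq2$ and $\omega:=\omega(y,t)\leq\varepsilon_0$. Then $N(y,t)=2$, $\ell(y,t)\leq2t+Ct\omega$, and $K$ is $C\sqrt\omega$-flat in $B(y,t)$.
\end{lemma}

\begin{proof}
Every component of $M:=K\cap\ol B(y,t)$ meets $\partial B(y,t)$, so there are at most two. Suppose that each contains only one point of this circle. Collapsing each component to that point maps $K_0$ continuously onto $K_0\setminus B(y,t)$, which is therefore connected. Proposition~\ref{p:length} with $Z=K\cap\partial B(y,t)$ then gives $t\leq\ell(y,t)\leq Ct\omega$. This is impossible if $\varepsilon_0$ is small.

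Hence $M$ is connected and meets the circle at two points $a\neq b$. The choice $Z=[a,b]$ gives $\ell(y,t)\leq|a-b|+Ct\omega$. By \eqref{triangle},
$$|a-z|+|z-b|\leq|a-b|+Ct\omega\qquad\text{for all }z\in M.$$
So $M$ lies in a filled ellipse with foci $a,b$ and minor axis at most $Ct\sqrt\omega$. As $y\in M$, it lies within distance $Ct\sqrt\omega$ of the line $P$ through $y$ parallel to $[a,b]$. Taking $z=y$, we also get $|a-b|\geq2t-Ct\omega\geq t$. The projection of $M$ onto $P$ is connected and contains the projections of $a$ and $b$, which are symmetric about $y$. It therefore contains $P\cap\ol B(y,t/2)$.
\end{proof}

\begin{lemma}\label{l:decay}
There is $C_1\geq1$ (depending on $\A$) such that for every $\kappa\in(0,1/8]$ one can find $\delta>0$ with the following property. If $K$ is $\delta$-flat in a small ball $B(y,t)$, then
$$\int_{B(y,\kappa t)}|e(u)|^2\,dx\leq C_1\kappa^2\int_{B(y,t)}|e(u)|^2\,dx.$$
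\end{lemma}

\begin{proof}
Proposition~\ref{p:airy} with $L=K\cap\ol B$ gives $\sigma=Sw$ in $B(y,t)$. We may assume that $D^2w\not\equiv0$. After a change of coordinates and multiplication of $w$ by a constant, the ball is $B_1$, the line is $\{x_2=0\}$ and $\|D^2w\|_{L^2(B_1)}=1$. Then $\|w\|_{W^{2,2}(B_1)}\leq C$ by \eqref{poincare}, and $w$ is biharmonic in $B_1\cap\{|x_2|>\delta\}$.

Let $\delta\leq1/2$. For $|x_1|\leq1/2$, the segment $\{x_1\}\times[-\delta,\delta]$ meets the crack, where the smooth approximations of $w$ vanish together with their gradients. Integrating along these segments and passing to the limit, we obtain
$$\int_{-1/2}^{1/2}\big(w^2+|\nabla w|^2\big)(x_1,0)\,dx_1\leq C\delta.$$

Consider any sequence $(w_n)$ of such functions with $\delta_n\to0$. A subsequence converges, weakly in $W^{2,2}(B_1)$ and strongly in $W^{1,2}(B_1)$, to a function $w_\infty$. Theorem~\ref{t:half} applies to $w_\infty$ on both sides of the line, so $|w_\infty(x)|\leq C|x|^2$ and $|\nabla w_\infty(x)|\leq C|x|$ in $B_{1/4}$. Along this subsequence, \eqref{caccioppoli} gives
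$$\limsup_{n\to\infty}\int_{B_\kappa}|D^2w_n|^2\,dx\leq C\int_{B_{2\kappa}}\Big(\frac{|\nabla w_\infty|^2}{\kappa^2}+\frac{w_\infty^2}{\kappa^4}\Big)dx\leq C_2\kappa^2,$$
with $C_2$ universal. Consequently $\int_{B_\kappa}|D^2w|^2\,dx\leq2C_2\kappa^2$ as soon as $\delta$ is small enough in terms of $\kappa$. The lemma follows because $|\sigma|$ and $|e(u)|$ are comparable.
\end{proof}

\begin{proposition}\label{p:reg}
There is $\varepsilon>0$ (depending on $\A$) such that, if a small ball $B(x,r)$ satisfies
\begin{equation}\label{good}
\omega(x,r)<\varepsilon\qquad\text{and}\qquad\ell(x,r)<\tfrac52r,
\end{equation}
then $K$ is a $C^{1,1/4}$ curve in a neighborhood of $x$.
\end{proposition}

\begin{proof}
We fix $\theta:=(256C_1)^{-2}$. The constant $\varepsilon\leq\theta\varepsilon_0$ is chosen in the first step.

\medskip
\noindent\emph{Step 1. From $r$ to $\theta r$.}
Let $B(y,r)$ be a small ball satisfying \eqref{good}. For $s\in[\theta r,r]$ we have $\omega(y,s)\leq\varepsilon_0$, so $N(y,s)\geq2$ by Lemma~\ref{l:chord}. Since $3\cdot\frac78>\frac52$, inequality \eqref{eilenberg} provides $t\in(r/8,r)$ with $N(y,t)=2$. As $\omega(y,t)\leq8\omega(y,r)$, Lemma~\ref{l:chord} shows that $K$ is $C\sqrt{\omega(y,r)}$-flat in $B(y,t)$. Together with \eqref{eilenberg}, it also gives
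$$\ell(y,\theta r)\leq\ell(y,t)-2(t-\theta r)\leq2\theta r+C\varepsilon r<\tfrac52\theta r$$
if $\varepsilon$ is small. For small $\varepsilon$ we can moreover apply Lemma~\ref{l:decay} with $\kappa=16\theta$. Since $2\theta r\leq\kappa t$, we get
$$\omega(y,\theta r)\leq256C_1\theta\,\omega(y,r)=\theta^{1/2}\omega(y,r).$$
In particular, $B(y,\theta r)$ again satisfies \eqref{good}.

\medskip
\noindent\emph{Step 2. Iteration.}
We rescale so that $r=1$. The function $\omega(\cdot,1)$ is continuous and $\ell(\cdot,1)$ is upper semicontinuous. So there is a neighborhood $V$ of $x$, of diameter at most $1/16$, such that $B(y,1)$ is small and satisfies \eqref{good} for all $y\in K\cap V$. By Step~1, for such $y$ and all $k\geq0$, the set $K$ is $C\theta^{k/4}$-flat in a ball $D_k(y)$ with center $y$ and radius in $(\theta^k/8,\theta^k)$. Let $P_k(y)$ be the corresponding line.

If $y,z\in K\cap V$ and $|y-z|\leq\theta^k/16$, then $D_{k+1}(z)\subset D_k(y)$. The closure of the smaller ball contains two points of $K$ at distance at least $\theta^{k+1}/8$ from each other. Both lie within $C\theta^{5k/4}$ of $P_k(y)$ and of $P_{k+1}(z)$, so
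$$\angle\big(P_k(y),P_{k+1}(z)\big)\leq C\theta^{k/4}.$$
Taking $z=y$, we see that $P_k(y)$ converges to a line $P(y)$, with $\angle(P_k(y),P(y))\leq C\theta^{k/4}$. For $z\neq y$ we take the largest $k$ with $|y-z|\leq\theta^k/16$ and find
\begin{equation}\label{holder}
\angle\big(P(y),P(z)\big)\leq C|y-z|^{1/4},\qquad\dist(z,P(y))\leq C|y-z|^{5/4}.
\end{equation}

Choose coordinates in which $x=0$ and $P(x)$ is horizontal, and let $k$ be large. The set $K\cap\ol{D_k(x)}$ is connected and has points on both sides of the vertical axis. By \eqref{holder}, all its chords have slope in $[-1,1]$. It is thus the graph of a function on an interval around $0$. By \eqref{holder} again, this function is differentiable and its derivative is $\frac14$-H\"older continuous.
\end{proof}

\section{Size of the singular set}\label{s:dim}

By higher integrability, the first condition in \eqref{good} holds at small scales outside a set of dimension less than one. The next lemma deals with the second condition.

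\begin{lemma}\label{l:count}
Let $\gamma,r_0>0$. Let $F$ be the set of points $x$ such that, for all $r\in(0,r_0)$, the ball $B(x,r)$ is small, $\omega(x,r)\leq r^\gamma$ and $\ell(x,r)\geq\frac52r$. Then every point of $F$ is isolated in $F$. In particular, $F$ is at most countable.
\end{lemma}

\begin{proof}
Fix $x\in F$ and write $\ell(t)=\ell(x,t)$ and $N(t)=N(x,t)$. When $N(t)$ is finite, we apply Proposition~\ref{p:length} to the union of the radii ending on $K\cap\partial B(x,t)$. This gives $\ell(t)\leq tN(t)+Ct^{1+\gamma}$. By \eqref{eilenberg}, $\ell'\geq N$ in the sense of distributions. Hence $\ell(t)/t+Ct^\gamma/\gamma$ is nondecreasing, and $\ell(t)/t$ has a finite limit $\Theta$ as $t\to0$.

Suppose that there are points $x'\in F\setminus\{x\}$ with $\rho:=|x'-x|\to0$, and put $h:=\rho/20$. For $|t-\rho|<h$, the circle $\partial B(x,t)$ meets $\ol B(x',h)$ in an arc of length at most $2t\arcsin(1/20)\leq t/5$. Let $N^*(t)$ be the number of points of $K\cap\partial B(x,t)$ outside this arc. We now take for $Z$ the union of the arc, of one radius ending on it, and of the radii ending at these $N^*(t)$ points. We obtain $\ell(t)\leq t(N^*(t)+\frac65)+Ct^{1+\gamma}$, and so $N^*(t)\geq\Theta-\frac65-o(1)$, uniformly in $t$.

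In the annulus of radii $\rho\pm h$ around $x$, we count separately the length of $K$ outside and inside $\ol B(x',h)$. By \eqref{eilenberg},
\begin{align*}
2\Theta h+o(h)=\ell(\rho+h)-\ell(\rho-h)&\geq\int_{\rho-h}^{\rho+h}N^*(t)\,dt+\ell(x',h)\\
&\geq2\Theta h-\tfrac{12}5h+\tfrac52h-o(h).
\end{align*}
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (1)]
Let $\Sigma$ be the set of points of $K\cap\Omega$ with no neighborhood in which $K$ is a $C^{1,1/4}$ curve. It is relatively closed. Countably many balls $U$ as in Section~\ref{s:length} cover $K\cap\Omega$. It is therefore enough to prove that $\HH^d(\Sigma\cap U)=0$ for every $d\in(2-p,1)$.

By assertion (2), $|e(u)|^{2p}\in L^1_{\rm loc}(\Omega)$. The density theorem for locally integrable functions \cite[Section 2.4.3]{EG} gives $\int_{B(x,2r)}|e(u)|^{2p}=o(r^d)$ as $r\to0$, for $\HH^d$-a.e.\ $x\in\Omega$. At such a point of $K\cap U$, H\"older's inequality yields
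$$\omega(x,r)\leq Cr^{1-2/p}\Big(\int_{B(x,2r)}|e(u)|^{2p}\Big)^{1/p}=o(r^\gamma),\qquad\gamma:=1-\frac{2-d}p>0.$$
If moreover $x\in\Sigma$, Proposition~\ref{p:reg} forces $\ell(x,r)\geq\frac52r$ for all small $r$. Then $x$ belongs to the set $F$ of Lemma~\ref{l:count} for some $r_0\in\{1,\frac12,\frac13,\dots\}$. So $\Sigma\cap U$ is the union of an $\HH^d$-null set and a countable set, and $\HH^d(\Sigma\cap U)=0$.
\end{proof}

\appendix

\section{Donati's theorem in the plane}\label{s:app}

We deduce Theorem~\ref{t:donati} from de Rham's theorem \cite[Chapter I, Proposition 1.1]{Te}: a vector distribution on an open set which vanishes on all divergence-free test fields is a gradient.

\begin{proof}[Proof of Theorem~\ref{t:donati}]
We may assume that $O$ is connected. For $g\in C_c^\infty(O;\R^2)$, let $T(g)$ be the matrix with rows $(\partial_2g_i,-\partial_1g_i)$. It is divergence-free, and $T(g)_{21}-T(g)_{12}=\dv g$. Thus $\int\xi:T(g)=0$ whenever $\dv g=0$. By de Rham's theorem, there is a distribution $\vartheta$ such that $\int\xi:T(g)=\langle\vartheta,\dv g\rangle$ for all $g$.

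Let $H$ be any divergence-free matrix field in $C_c^\infty(O)$. Then $\int H=0$, so $H_{21}-H_{12}=\dv g$ for some $g\in C_c^\infty(O;\R^2)$. The field $H-T(g)$ is symmetric and divergence-free, whence $\int\xi:H=\langle\vartheta,H_{21}-H_{12}\rangle$. By de Rham's theorem again,
$$\xi+\begin{pmatrix}0&\vartheta\\-\vartheta&0\end{pmatrix}=Dv$$
for some distribution $v$, and $e(v)=\xi$. Finally, $\Delta v=2\dv\xi-\nabla({\rm tr}\,\xi)\in W^{-1,2}_{\rm loc}$, so $v\in W^{1,2}_{\rm loc}$.
\end{proof}

\end{document}
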